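\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}

\title[Jumping numbers and rounding on the dual graph]{Jumping numbers and successive rounding on the dual graph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\fa$ be a complete ideal of finite colength in a two-dimensional regular local ring whose residue field is algebraically closed. Hyry and J\"arvilehto characterized the jumping numbers of $\fa$ by conditions on a connected subset of the dual graph and its neighbours. We give a short proof of their theorem, including its assertions on the support. The required antinef divisor is defined by one recursive formula and verified by one inequality. Neither an induction on blowups nor the local vanishing theorem is needed.
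\end{abstract}

\maketitle

\section{Introduction}

The multiplier ideals of an ideal shrink as their parameter grows, and the values at which they change, the jumping numbers, measure the singularities of the ideal (see~\cite{ELSV}). A log resolution provides a list of candidates for these values. On a smooth surface, a theorem of Hyry and J\"arvilehto~\cite{HJ} decides from the dual graph which candidates occur. The aim of this article is to give a simple proof of that theorem.

To be more precise, let $R$ be a two-dimensional regular local ring with an algebraically closed residue field, and let $\fa\subset R$ be a complete ideal of finite colength. On a log resolution with dual graph $\Gamma$, let $D=\sum d_\nu E_\nu$ be the divisor of $\fa$ and $K=\sum k_\nu E_\nu$ the canonical divisor. Each antinef divisor $F=\sum f_\nu E_\nu$ defines a function
$$\nu\mapsto\lambda(f_\nu,\nu)=\frac{f_\nu+k_\nu+1}{d_\nu}$$
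on the vertices, and the jumping numbers are the minima of these functions. The set where the minimum is attained is called a support. The theorem of Hyry and J\"arvilehto, Theorem~\ref{main} below, says that a connected set $S$ is a support as soon as suitable coefficients exist on $S$ and its neighbours. It also describes the ends of $S$, and shows that $S$ can be shrunk to a chain with no Rees valuation in its interior.

The difficulty is to extend the given coefficients to an antinef divisor. In~\cite{HJ} this is done by moving outwards from $S$ and choosing at each step nonnegative integers with a prescribed sum. That such a choice exists is shown by a case analysis \cite[Lemma~3.6]{HJ}. This rests on bounds for the numerical data due to Loeser~\cite{Lo} and to Van Proeyen and Veys~\cite{PV}, which are proved in \cite[Lemma~3.3]{HJ} by induction on the sequence of blowups. The ends of $\Gamma$ require a separate lemma. The later article~\cite{HJ2} relies on the same results.

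The other approach known to us is cohomological. Tucker~\cite{T}, building on work of Smith and Thompson~\cite{ST}, obtained a closely related criterion and showed that critically contributing divisors are chains. Alberich-Carrami\~nana, \`Alvarez Montaner, Dachs-Cadefau and Gonz\'alez-Alonso \cite[Theorem~4.1]{AADG} detect jumping numbers by a formula for their multiplicities. In these arguments the extension problem is handed over to the local vanishing theorem for multiplier ideals, after which one has to study sections of line bundles on trees of rational curves.

We keep the outward induction of~\cite{HJ}, but ask neither for nonnegative coefficients nor for a prescribed sum. One can then always take the least integer that makes $\lambda$ increase: on passing from $\gamma$ to the next vertex $\nu$, put
$$f_\nu=\lfloor\lambda(f_\gamma,\gamma)d_\nu-k_\nu\rfloor .$$
The adjunction formula gives $F\cdot E_\gamma<1$ at every vertex outside $S$, whatever its valence. So $F$ is antinef, and its coefficients are nonnegative for that very reason. This is Lemma~\ref{extension}, our main tool. The chain is then found by taking $S$ minimal, as Tucker does in his setting.

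Apart from the intersection form on the resolution and adjunction, we use only the classical description of antinef divisors, which serves to translate the definition of a jumping number. No result on jumping numbers is quoted without proof. The ordered tree structure of Veys~\cite{V} follows in Corollary~\ref{lct}.

\section{Preliminaries}

We follow the notation of~\cite{HJ}. Let $R$ be a two-dimensional regular local ring with an algebraically closed residue field, and let $\fa\subsetneq R$ be a complete ideal of finite colength. Fix a composition $X\to\Spec R$ of $N$ point blowups such that $\fa\cO_X=\cO_X(-D)$ for a divisor $D$. In~\cite{HJ} the minimal such $X$ is used, but any will do. Let $E_1,\dots,E_N$ be the exceptional prime divisors and $v_1,\dots,v_N$ their valuations.

The \textit{dual graph} $\Gamma$ has vertex set $|\Gamma|=\{1,\dots,N\}$. Distinct vertices are \textit{adjacent}, written $\nu\sim\gamma$, if $E_\nu$ meets $E_\gamma$, and then $E_\nu\cdot E_\gamma=1$. This graph is a tree. We put $w_\Gamma(\gamma)=-E_\gamma^2$. The number of neighbours of $\gamma$ is $v_\Gamma(\gamma)$, and $\gamma$ is a \textit{star} if $v_\Gamma(\gamma)\ge3$.

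For $S\subset|\Gamma|$, let $v_S(\gamma)$ be the number of neighbours of $\gamma$ in $S$. A vertex $\gamma\in S$ is an \textit{end} of $S$ if $v_S(\gamma)\le1$. Connected sets are understood to be nonempty, and a connected set $S$ is a \textit{chain} if $v_S(\gamma)\le2$ for all $\gamma\in S$. We write $d(\nu,S)$ for the distance from $\nu$ to $S$, and $\nu\sim S$ when this distance is one.

Let $\Lambda=\bigoplus_\nu\mathbb ZE_\nu$. For $F=\sum f_\nu E_\nu\in\Lambda$ set
\begin{equation}\label{hat}
\widehat f_\gamma:=-F\cdot E_\gamma=w_\Gamma(\gamma)f_\gamma-\sum_{\nu\sim\gamma}f_\nu .
\end{equation}
The same convention applies to $D$ and to the relative canonical divisor $K$. The adjunction formula $(K+E_\gamma)\cdot E_\gamma=-2$ reads
\begin{equation}\label{adj}
\widehat k_\gamma+w_\Gamma(\gamma)=2 .
\end{equation}
A divisor $F\in\Lambda$ is \textit{antinef} if $\widehat f_\gamma\ge0$ for all $\gamma$. The divisor $D$ is antinef, and all $d_\nu$ are positive. The vertices with $\widehat d_\gamma>0$ correspond to the Rees valuations of $\fa$. We need two classical facts.

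\smallskip
(A) \textit{Every antinef divisor is effective.} Indeed, write $F=F^+-F^-$ with $F^\pm$ effective and without common components. Then $0\ge F\cdot F^-\ge-F^-\cdot F^-$, so $F^-=0$ because the intersection form is negative definite.

\smallskip
(B) \textit{The antinef divisors are exactly the divisors $F(h):=\sum v_\nu(h)E_\nu$ with $0\ne h\in R$.} Indeed, $-F(h)$ is linearly equivalent to the strict transform of $h=0$, so $F(h)$ is antinef. Conversely, if $F$ is antinef, then $\cO_X(-F)$ is generated by its global sections \cite[Theorem~12.1]{L}. As the residue field is infinite, a general such section $h$ has $F(h)=F$.

\smallskip
The \textit{multiplier ideal} with rational parameter $c\ge0$ is
$$\cJ(\fa^c):=H^0(X,\cO_X(K-\lfloor cD\rfloor))\subset R .$$
For a rational $\xi>0$, the ideal $\cJ(\fa^{\xi-\epsilon})$ is the same for all small $\epsilon>0$. If it differs from $\cJ(\fa^\xi)$, then $\xi$ is a \textit{jumping number} of $\fa$.

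\begin{notation}
For $a\in\mathbb Z$, $\nu\in|\Gamma|$ and an antinef divisor $F$, set
$$\lambda(a,\nu):=\frac{a+k_\nu+1}{d_\nu}\qquad\text{and}\qquad\xi_F:=\min_\nu\lambda(f_\nu,\nu).$$
The set $S_F$ of vertices at which this minimum is attained is the \textit{support} of $\xi_F$ with respect to $F$.
\end{notation}

For an integer $a$ and a rational number $t$, we clearly have
\begin{equation}\label{round}
\lambda(a,\nu)>t\iff a\ge\lfloor td_\nu-k_\nu\rfloor .
\end{equation}
This gives the following observation of J\"arvilehto~\cite{J}.

\begin{proposition}\label{param}
The jumping numbers of $\fa$ are the numbers $\xi_F$, where $F\in\Lambda$ is antinef.
\end{proposition}

\begin{proof}
By (\ref{round}), a nonzero $h\in R$ lies in $\cJ(\fa^c)$ if and only if $c<\xi_{F(h)}$. Hence $\xi$ is a jumping number if and only if $\xi=\xi_{F(h)}$ for some $h$. Now apply (B).
\end{proof}

\section{A relation between the numerical data of adjacent vertices}

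The proof of the theorem needs just one computation.

\begin{lemma}\label{relation}
Let $F\in\Lambda$ and $\gamma\in|\Gamma|$. Put $t:=\lambda(f_\gamma,\gamma)$, and $r_\nu:=td_\nu-k_\nu-f_\nu$ for $\nu\sim\gamma$. Then
\begin{equation}\label{key}
\widehat f_\gamma+2=t\widehat d_\gamma+\sum_{\nu\sim\gamma}r_\nu .
\end{equation}
Moreover, $r_\nu>1$, $r_\nu=1$ or $r_\nu<1$ according as $\lambda(f_\nu,\nu)$ is less than, equal to or greater than $t$.
\end{lemma}

\begin{proof}
The $\mathbb Q$-divisor $tD-K-F$ has coefficient $1$ at $\gamma$ and $r_\nu$ at each $\nu\sim\gamma$. Intersecting it with $-E_\gamma$ gives
$$t\widehat d_\gamma-\widehat k_\gamma-\widehat f_\gamma=w_\Gamma(\gamma)-\sum_{\nu\sim\gamma}r_\nu ,$$
which by (\ref{adj}) is (\ref{key}). For the last claim, note that $r_\nu=1+d_\nu(t-\lambda(f_\nu,\nu))$.
\end{proof}

\begin{remark}
This form of the adjunction formula is well known. Versions of it appear in \cite[proof of Theorem~5.1]{T}, \cite[Lemmas~3.1 and~3.5]{HJ} and \cite[Lemma~3.4]{AADG}.
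\end{remark}

\section{Main results}

Let $\xi$ be a positive rational number. By a \textit{pair} $(S,a)$ we mean a connected set $S\subset|\Gamma|$ together with an integer $a_\nu$ for each vertex with $d(\nu,S)\le1$. Consider the following conditions on a pair:
\begin{itemize}
\item[i)] $\lambda(a_\nu,\nu)>\xi=\lambda(a_\gamma,\gamma)$ for all $\gamma\in S$ and $\nu\sim S$;
\item[ii)] if $N>1$, then $w_\Gamma(\gamma)a_\gamma=\sum_{\nu\sim\gamma}a_\nu$ for all $\gamma\in S$;
\item[ii')] $w_\Gamma(\gamma)a_\gamma\ge\sum_{\nu\sim\gamma}a_\nu$ for all $\gamma\in S$.
\end{itemize}
We call the pair \textit{admissible} if it satisfies i) and ii'). Nothing is assumed about the signs of the $a_\nu$. We first extend an admissible pair to the whole graph.

\begin{lemma}\label{extension}
Let $(S,a)$ be admissible. Then there is an antinef divisor $F$ such that $f_\nu=a_\nu$ whenever $d(\nu,S)\le1$, and $\lambda(f_\nu,\nu)$ increases strictly along every path leading away from $S$. In particular, $\xi_F=\xi$, $S_F=S$, and all $a_\nu$ are nonnegative.
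\end{lemma}

\begin{proof}
Since $\Gamma$ is a tree and $S$ is connected, every $\nu\notin S$ has exactly one neighbour $\nu'$ closer to $S$, and its other neighbours are farther from $S$. Put $f_\nu:=a_\nu$ if $d(\nu,S)\le1$, and define recursively
\begin{equation}\label{rec}
f_\nu:=\lfloor\lambda(f_{\nu'},\nu')\,d_\nu-k_\nu\rfloor\qquad\text{if }d(\nu,S)\ge2 .
\end{equation}
By i) and (\ref{round}), we have $\lambda(f_\nu,\nu)>\lambda(f_{\nu'},\nu')$ for every $\nu\notin S$.

If $\gamma\in S$, then $\widehat f_\gamma\ge0$ by ii'). If $\gamma\notin S$, apply Lemma~\ref{relation} at $\gamma$. Here $t>\xi>0$ and $r_{\gamma'}>1$. Every other neighbour $\nu$ has $f_\nu=\lfloor td_\nu-k_\nu\rfloor$, so that $r_\nu\ge0$. Thus (\ref{key}) gives $\widehat f_\gamma+2>1$. As $\widehat f_\gamma$ is an integer, it is nonnegative. Hence $F$ is antinef, and it is effective by (A).
\end{proof}

We can now prove the criterion of Hyry and J\"arvilehto \cite[Theorem~4.3]{HJ}.

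\begin{theorem}\label{main}
For a positive rational number $\xi$, the following are equivalent:
\begin{itemize}
\item[a)] $\xi$ is a jumping number of $\fa$;
\item[b)] some pair $(S,a)$ with all $a_\nu\ge0$ satisfies i) and ii);
\item[c)] some pair $(S,a)$ with all $a_\nu\ge0$ satisfies i) and ii').
\end{itemize}
For every pair as in b) or c), there is an antinef divisor $F$ with $\xi_F=\xi$ and $S_F=S$. Consider further the properties
\begin{itemize}
\item[1)] $S$ is a chain;
\item[2)] $\widehat d_\gamma=0$ for every $\gamma\in S$ that is not an end of $S$;
\item[3)] every end $\gamma$ of $S$ is a star or has $\widehat d_\gamma>0$.
\end{itemize}
Every pair as in b) or c) has property 3). The pair in b) can be chosen to have properties 1) and 2) too, with its set contained in that of any given pair as in c).
\end{theorem}

\begin{proof}
By Lemma~\ref{extension}, the pairs in c) are exactly the admissible ones. They include the pairs in b), since for $N=1$ condition ii') only says that $a_1\ge0$. For an admissible pair, Lemma~\ref{extension} provides the divisor $F$, and a) follows from Proposition~\ref{param}. Conversely, if a) holds, then $\xi=\xi_F$ for an antinef $F$. Any connected component of $S_F$, with the coefficients of $F$, is then admissible. So a) and c) are equivalent.

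To prove 3), take $F$ with $\xi_F=\xi$ and $S_F=S$. Suppose that $\gamma\in S$ is not a star and that $\widehat d_\gamma=0$. Then (\ref{key}) gives $\sum_{\nu\sim\gamma}r_\nu\ge2$. This sum has at most two terms, and $r_\nu\le1$ with equality only for $\nu\in S$. Hence $\gamma$ has two neighbours in $S$ and is not an end.

It remains to pass from a given admissible pair to one satisfying ii), 1) and 2). Among the admissible pairs whose set lies in the given set, choose $(S,a)$ with $S$ minimal. By (\ref{round}), the pair stays admissible if we lower $a_\nu$ to $\lfloor\xi d_\nu-k_\nu\rfloor$ for every $\nu\sim S$. Do so, and extend the result to a divisor $F$ by Lemma~\ref{extension}.

If $S=\{\gamma\}$, then 1) and 2) are trivial. When $N>1$, we obtain ii) by adding $\widehat f_\gamma$ to $a_\nu$ for one neighbour $\nu$ of $\gamma$, and this preserves i).

Otherwise, let $\gamma\in S$ and pick a neighbour $\eta\in S$ of $\gamma$. Let $S'$ be the connected component of $S\setminus\{\eta\}$ containing $\gamma$. The set $S'$ with the coefficients of $F+E_\eta$ satisfies i). If $\widehat f_\gamma\ge1$, it also satisfies ii'), because $\gamma$ is the only neighbour of $\eta$ in $S'$. This contradicts the minimality of $S$. So $\widehat f_\gamma=0$ for all $\gamma\in S$, which is ii). In (\ref{key}) we have $r_\nu=1$ for $\nu\in S$ and, by our choice of $a_\nu$, $r_\nu\ge0$ for $\nu\notin S$. Therefore
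$$2\ge\xi\widehat d_\gamma+v_S(\gamma)\qquad(\gamma\in S),$$
and this gives both 1) and 2).
\end{proof}

\begin{remark}
The integers in (\ref{rec}) occur in the proof of \cite[Lemma~3.6]{HJ} as lower bounds for the coefficients to be chosen. What we add is that they can be used as they stand, with their signs settled afterwards by (A). Cutting $S$ at an edge is the numerical counterpart of an argument with sections in \cite[proof of Theorem~4.3]{T}, and the final inequality is used as in \cite[Theorem~5.1]{T}. A similar cut appears in the criterion for critical contribution at the end of~\cite{HJ}.
\end{remark}

\begin{remark}
The divisor of \cite[Lemma~4.1]{HJ} has the further property that $\widehat f_\gamma=0$ whenever $\gamma\notin S$ and $v_\Gamma(\gamma)\ge2$. The theorem does not need this, but it is easily arranged. Once (\ref{rec}) has been applied to the neighbours of such a $\gamma$ that are farther from $S$, add $\widehat f_\gamma\ge0$ to the coefficient of one of them before continuing. This only increases $\lambda$ at that neighbour, so the argument goes on unchanged.
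\end{remark}

The smallest jumping number, the log canonical threshold, corresponds to the zero divisor.

\begin{corollary}\label{lct}
The set $S_0$ of vertices at which $(k_\nu+1)/d_\nu$ is minimal has properties 1)--3), and $(k_\nu+1)/d_\nu$ increases strictly along every path leading away from $S_0$.
\end{corollary}

\begin{proof}
Let $\xi$ be this minimum. A connected component of $S_0$, with $a=0$, is admissible. By Theorem~\ref{main} there is an admissible pair whose set $S\subset S_0$ has properties 1)--3). Its extension $F$ from Lemma~\ref{extension} has $f_\gamma=0$ on $S$. By (\ref{hat}) and (A), an antinef divisor with coefficient zero at a vertex has coefficient zero at all its neighbours. Thus $F=0$, and the claim follows from Lemma~\ref{extension}.
\end{proof}

\begin{remark}
This ordered tree structure is due to Veys \cite[Theorem~3.3]{V} for curves. For ideals, see \cite[Proposition~3.3]{PV} and \cite[Corollary~4.5]{HJ}.
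\end{remark}

The following example shows why (\ref{rec}) rounds at the level reached at the preceding vertex, and not at the fixed level $\xi$.

\begin{example}
Let $x,y$ generate the maximal ideal of $R$, and let $\fa$ be the integral closure of $(x^3,y^4)$. The dual graph of the minimal resolution is the chain $1\sim4\sim3\sim2$, with weights $4,1,2,2$ in this order, and
$$D=3E_1+4E_2+8E_3+12E_4,\qquad K=E_1+2E_2+4E_3+6E_4 .$$
For $\xi=\frac{11}{12}$, the set $S=\{4\}$ with $a_1=1$, $a_3=3$ and $a_4=4$ is admissible. As $\lambda(a_3,3)=1$, formula (\ref{rec}) gives $f_2=2$. We obtain the antinef divisor $E_1+2E_2+3E_3+4E_4=F(x)$. Rounding at the level $\xi$ would give $f_2=\lfloor\frac{11}{3}-2\rfloor=1$, and then $\widehat f_2=-1$.
\end{example}

\end{document}
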